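# Reasoning about Knowledge in Full Branching Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Specifications of distributed systems often refer both to the possible futures of a computation and to what agents know. A standard language for this purpose is CTL\* with knowledge operators, interpreted for agents with perfect recall. A complete axiomatization has been known only for the *bundle* semantics, which admits just some of the paths of a transition system as runs. We give one for the *full* semantics, which admits all of them, for both synchronous and asynchronous perfect recall. We show that satisfiability is $(k+2)$-EXPTIME-complete for formulas with alternation depth $k\ge1$, and in particular 3EXPTIME-complete for one agent. In the synchronous case, deciding whether a formula has a *finite-state* model is a different problem. We show that it has the same complexity, for any number of agents.

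## 1 Introduction

Two basic questions about a specification language are how its valid formulas can be derived, and how to decide whether a specification has a model. For the branching-time logic CTL\* [4], satisfiability is 2EXPTIME-complete [5, 21]. Axiomatization proved harder. The runs of a transition system are *limit closed*: a sequence is a run whenever each of its finite prefixes can be extended to a run. Without this requirement one obtains the *bundle* semantics, which has simple axioms [18]. With it one obtains the *full* semantics, whose axiomatization was a long-standing problem until it was solved by Reynolds [17].

When agents have incomplete information, it is natural to add operators for their knowledge [6]. Knowledge and time then interact, most notably when agents have *perfect recall*. Halpern and Vardi [10] classified the complexity of the resulting logics for linear time and for CTL-style branching operators. For perfect recall, their upper bound has $k+1$ exponentials, where $k$ is the alternation depth of the knowledge operators. Halpern, van der Meyden and Vardi [9] axiomatized the linear-time logics.

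Van der Meyden and Wong [14] extended these axiomatizations to CTL\* under the bundle semantics. As Guelev [8] observes, their result does not cover the systems generated by transition systems. Model checking for such systems is now well understood [1]. To our knowledge, however, neither an axiomatization nor the complexity of satisfiability has been established for the full semantics. Nearby logics show that some care is needed. The one-variable fragment of first-order CTL\* is undecidable, although it becomes decidable when quantifiers apply only to state formulas [11]. CTL with perfect recall is undecidable if agents must observe prescribed sets of propositions [3].

Our goal is to settle both questions. The difficulty is that perfect recall and limit closure work against each other. If an agent considers a situation possible, that situation needs a past consistent with everything the agent has observed. Supplying such pasts adds transitions to a model. Under limit closure these create new runs, which may fail to fulfil their eventualities.

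Our main tool is a finite description of a situation that records all the ways its future can unfold, together with a bounded amount of nested knowledge. Finite pasts can be attached to such descriptions without changing them. This reduces completeness to Reynolds's theorem and yields a decision procedure, which we prove optimal. Finite-state models need more, since their finite pasts accumulate to infinite runs. For them we choose each past so as to maximize an ordinal measure of its outstanding obligations.

Several ingredients come from earlier work. Hues and colours are adapted from Reynolds [17]. Our nested views are a variant of van der Meyden's $k$-trees [12], and the treatment of asynchrony follows [9]. For finite-state models we label an agent's observation tree with knowledge sets and verify the labels by an alternating automaton, a technique of van der Meyden and Vardi [13]. The lower bound uses Stockmeyer's nested counters [19], which have been used for knowledge in [10, 1], and a CTL\* comparison device in the style of [21].

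Section 2 defines the logic and the axiom systems. Section 3 characterizes satisfiability and proves completeness. Section 4 gives the algorithms, and Section 5 the matching lower bound. Section 6 discusses the scope of the results, and Section 7 lists open problems.

## 2 Definitions

Formulas for $n$ agents are built from atomic propositions using $\neg$, $\wedge$, the temporal operators $\bigcirc$ and $U$, the path quantifier $\forall$, and the knowledge operators $K_1,\dots,K_n$. We use the usual abbreviations $\Diamond$, $\Box$, $\exists$, and write $L_i$ for $\neg K_i\neg$. A *$K$-formula* is one of the form $K_i\psi$. The *alternation depth* $\mathrm{ad}(\varphi)$ is the length of the longest chain of nested knowledge operators in $\varphi$ in which consecutive operators belong to different agents. Thus $\mathrm{ad}(K_1\Box K_1p)=1$ and $\mathrm{ad}(K_1{\bigcirc}K_2K_1p)=3$.

In a *forest*, every node has finite depth and at least one child. The *history* of a node is the sequence of nodes from its root to it. A *path* is an infinite sequence of nodes, starting anywhere, in which each node is a child of the previous one.

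A *system* is a forest in which each node $x$ carries a truth assignment and an observation $O_i(x)$ for each agent $i$. In a *synchronous* system, the *local state* of $i$ at $x$ is the sequence of $i$'s observations along the history of $x$. In an *asynchronous* system, it is this sequence with consecutive repetitions removed. We write $x\sim_i y$ when the local states at $x$ and $y$ are equal. These are the systems with perfect recall of [9] whose sets of runs are limit closed. Adding the depth to every observation turns a synchronous system into an asynchronous one with the same relations $\sim_i$.

Formulas are evaluated on paths $\pi=x_0x_1\ldots$. Atomic propositions are read at $x_0$, and the Boolean and temporal operators have their linear-time meaning. In addition:

- $\forall\psi$ holds on $\pi$ if $\psi$ holds on every path from $x_0$.
- $K_i\psi$ holds on $\pi$ if $\psi$ holds on every path from every node $y\sim_i x_0$.

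A formula is *satisfiable* if it holds on some path of some system. Requiring a unique initial state makes no difference, since we can add a common root with a fresh observation.

A *finite environment* is a finite directed graph in which every vertex has a successor, together with a set of initial vertices, and a truth assignment and observations at each vertex. Its unfolding from the initial vertices is a synchronous system.

**Example 1.** Consider
$$K_1(\Diamond p\wedge\Box(p\to{\bigcirc}p))\wedge\Box L_1\neg p .$$
The agent knows that $p$ will become permanently true, but never knows that this has happened. For a synchronous model, take for each $t$ a separate run on which $p$ holds from time $t$ on, and let the observation be constant. No finite environment satisfies the formula. Perfect recall would give arbitrarily long $p$-free paths from nodes that the agent initially considers possible, and König's lemma would give an infinite one. ∎

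Reynolds's axiom system consists of the bundle axioms, a limit closure axiom, and a rule for auxiliary propositions. We need only the following fact about it.

**Proposition 1** [17]. *A formula without knowledge operators is derivable in Reynolds's system iff it is valid.*

Let AX consist of Reynolds's axioms and rules for formulas without knowledge operators, together with the following axioms and rules for all formulas.

- **K1.** $K_i(\alpha\to\beta)\to(K_i\alpha\to K_i\beta)$
- **K2.** $K_i\alpha\to\forall\alpha$
- **K3.** $K_i\alpha\to K_iK_i\alpha$
- **K4.** $\neg K_i\alpha\to K_i\neg K_i\alpha$
- **R1.** From $\alpha$ and $\alpha\to\beta$ infer $\beta$.
- **R2.** From $\alpha$ infer $\forall\Box\alpha$ and $K_i\alpha$.
- **R3.** From $\alpha$ infer the result of substituting a $K$-formula for an atomic proposition in $\alpha$.

For synchronous systems we add PRS, and for asynchronous systems we add PR. These are the axioms KT2 and KT3 of [9].

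- **PRS.** $K_i{\bigcirc}\alpha\to{\bigcirc}K_i\alpha$
- **PR.** $K_i\alpha\wedge{\bigcirc}(K_i\beta\wedge\neg K_i\theta)\to L_i(K_i\alpha\;U\,(K_i\beta\;U\,\neg\theta))$

Both systems are sound. R3 is sound because the truth of a $K$-formula depends only on the first node of a path. PRS holds because $\sim_i$-related nodes have related parents.

For PR, suppose the antecedent holds on $x_0x_1\ldots$, and take a path falsifying $\theta$ from some $y\sim_i x_1$. If $x_0\sim_i x_1$, this path witnesses the consequent. Otherwise, extend it backwards to the last ancestor of $y$ that has the local state of $x_0$. The remaining axioms and rules are routine.

To evaluate a formula *formally* is to treat every $K$-formula as an atomic proposition. Every formally valid formula is a theorem: replace its maximal $K$-subformulas by fresh propositions, apply Proposition 1, and restore them by R3. In particular, each $K_i$ obeys S5.

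**Lemma 1.** *If $\alpha$ is consistent and $\beta_1,\dots,\beta_r$ are theorems, then there is a tree in which, formally, $\alpha$ holds on some path from the root and every $\beta_j$ holds on every path.*

**Proof:** By R2, the formula $\alpha\wedge\forall\Box\bigwedge_j\beta_j$ is consistent. Hence its negation is not formally valid. ∎

## 3 A Characterization of Satisfiability

Fix a formula $\varphi$ and a number $k\ge\max(1,\mathrm{ad}(\varphi))$. Let $cl$ be the set of subformulas of $\varphi$. We treat the synchronous and asynchronous settings together. We first describe the future of a node, then the agents' knowledge, and then how these may change in one step.

A *hue* is a subset of $cl$. A set of hues *affirms* $\psi$ if $\psi$ belongs to all its members. A *colour* is a nonempty set $c$ of hues such that:

- the hues in $c$ agree on atomic propositions and $K$-formulas; and
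- for $h\in c$ and $\forall\psi\in cl$, we have $\forall\psi\in h$ iff $c$ affirms $\psi$.

An infinite sequence of colours has a hue: the set of formulas in $cl$ that are true at its first position. Here atomic propositions, $K$-formulas and $\forall$-formulas are read off the colours, and the other operators have their linear-time meaning.

A colouring of a forest is *exact* if the colour of each node is the set of hues of the paths from that node. Truth in a system, and formal truth in a forest, each induce an exact colouring.

The hue of $c_0c_1\ldots$ depends only on $c_0$ and the hue $h'$ of $c_1c_2\ldots$. It is computed from them by the Boolean laws and the one-step laws for $\bigcirc$ and $U$. Write $c_0\cdot h'$ for the result of this computation, and put
$$c\rightsquigarrow c'\quad\text{iff}\quad c\cdot h'\in c\ \text{ for all }h'\in c' .$$
Every edge of an exactly coloured forest satisfies $\rightsquigarrow$. We also have the following *gluing property*. Suppose two exactly coloured trees have root colours $c\rightsquigarrow c'$. If we make the second root a new child of the first, the result is exactly coloured, because every new path has its hue in $c$.

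Knowledge is described by a mutual recursion.

- The only *$i$-view of order $0$* is a symbol $*$.
- An *$i$-profile of order $d$* consists of a colour and, for each $j\ne i$, a $j$-view of order $d$.
- An *$i$-view of order $d+1$* is a set of $i$-profiles of order $d$.

Views of different orders are regarded as distinct. A *state* is a tuple $(c,C_1,\dots,C_n)$, where $c$ is a colour and $C_i$ is an $i$-view of order $d_i\le k$, with $|d_i-d_j|\le1$ for all $i,j$. Its *shape* is $(d_1,\dots,d_n)$. If $C$ is an $i$-view and $\tau\in C$, then $\tau[C]$ is the state obtained by inserting $C$ into $\tau$.

A colour $c$ is *coherent* with an $i$-view $C$ of positive order if, for every $K_i\psi\in cl$:

1. $c$ affirms $K_i\psi$ iff the colour of every profile in $C$ affirms $\psi$; and
2. if $c$ affirms $K_i\psi$, then $c$ affirms $\psi$.

Every colour is coherent with $*$. A state is coherent if its colour is coherent with all its views.

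**Lemma 2.** *Suppose the nodes of a system are labelled by coherent states, with the shape constant on each tree. Suppose the colouring is exact and agrees with the truth assignments, and that:*

- **(View)** *if $x\sim_i y$, then $x$ and $y$ have the same $i$-view;*
- **(Wit)** *if $\tau$ belongs to the $i$-view of $x$, then some $y\sim_i x$ has the colour of $\tau$.*

*Then $\varphi$ holds on a path of shape $(k,\dots,k)$ iff it belongs to the hue of that path.*

**Proof:** Say that a shape *covers* $\psi$ if $\mathrm{ad}(K_i\theta)\le d_i$ for every maximal $K$-subformula $K_i\theta$ of $\psi$. We show by induction on $\psi\in cl$ that, on paths whose shape covers $\psi$, truth of $\psi$ agrees with membership in the hue. The case of $\forall$ is exactness. The only other case needing an argument is $\psi=K_i\theta$.

Let the path start at $x$, whose $i$-view $C$ has order $d\ge\mathrm{ad}(K_i\theta)$. Any $y\sim_i x$ has the same $i$-view, so its other views have order at least $d-1$. Hence its shape covers $\theta$.

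If the colour of $x$ affirms $K_i\theta$, then by coherence the colour of every such $y$ affirms $K_i\theta$, and hence $\theta$. By induction, $\theta$ holds on all paths from $y$.

Otherwise, the colour of some $\tau\in C$ contains a hue without $\theta$. By (Wit), exactness and induction, $\theta$ fails on a path from some $y\sim_i x$. ∎

We extend $\rightsquigarrow$ by recursion on the order. Two profiles of the same agent and order, or two states of the same shape, are related if all corresponding components are. We put $*\rightsquigarrow *$. For $i$-views $C,C'$ of the same positive order, $C\rightsquigarrow C'$ is defined as follows.

- *Synchronous setting:* for each $\tau'\in C'$ there is $\tau\in C$ with $\tau\rightsquigarrow\tau'$.
- *Asynchronous setting:* either $C=C'$, or for each $\tau'\in C'$ there is a sequence $\tau_0\rightsquigarrow\tau_1\rightsquigarrow\dots\rightsquigarrow\tau_r=\tau'$ with $r\ge1$, $\tau_0\in C$ and $\tau_1,\dots,\tau_r\in C'$.

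A set $\mathcal Q$ of coherent states is *closed* if every $s\in\mathcal Q$ satisfies the following conditions.

- **(Mem)** If $C$ is a view of $s$ and $\tau\in C$, then $\tau[C]\in\mathcal Q$.
- **(Tree)** There is an exactly coloured tree $T_s$, labelled by states of $\mathcal Q$, whose root has label $s$ and whose edges satisfy $\rightsquigarrow$.

**Theorem 1.** *In each of the two settings, the following are equivalent.*

(a) *$\varphi$ is consistent.*

(b) *Some closed set contains a state of shape $(k,\dots,k)$ whose colour has a hue containing $\varphi$.*

(c) *$\varphi$ holds on a path from a root of some system.*

(d) *$\varphi$ is satisfiable.*

**Proof:** Clearly (c) implies (d), and (d) implies (a) by soundness.

*(b) implies (c).* Let $\mathcal Q$ be closed. For each finite chain $s_0\rightsquigarrow\dots\rightsquigarrow s_r$ in $\mathcal Q$, take disjoint copies of $T_{s_0},\dots,T_{s_r}$, and make the root of each copy a child of the root of the previous one. By the gluing property, applied from the end of the chain backwards, the resulting tree is exactly coloured.

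Form the disjoint union of all these trees. Read the truth assignments off the colours, and let each agent observe its view. Then (View) holds.

For (Wit), let $x$ have $i$-view $C'$ and let $\tau'\in C'$. We claim that some chain in $\mathcal Q$ ends in $\tau'[C']$ and has a sequence of $i$-views that yields the local state of $x$. We use induction on the depth of $x$. For a root, take the one-element chain. Otherwise, let $C$ be the $i$-view of the parent, so that $C\rightsquigarrow C'$.

- In the synchronous setting, choose $\tau\in C$ with $\tau\rightsquigarrow\tau'$, and extend the parent's chain for $\tau$ by $\tau'[C']$.
- In the asynchronous setting, if $C=C'$, use the parent's chain for $\tau'$. If not, extend the parent's chain for $\tau_0$ by $\tau_1[C'],\dots,\tau_r[C']$.

All these states lie in $\mathcal Q$ by (Mem), which proves the claim. In the tree built for the chain, the node at the end of the chain is the required witness. Lemma 2 now gives (c).

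*(a) implies (b).* Describe hues, colours and views by formulas:
$$\chi_h=\bigwedge_{\psi\in h}\psi\wedge\bigwedge_{\psi\in cl\setminus h}\neg\psi,\qquad
\chi_c=\bigwedge_{h\in c}\exists\chi_h\wedge\bigwedge_{h\notin c}\neg\exists\chi_h,$$
$$\chi_C=\bigwedge_{\tau\in C}L_i\chi_\tau\wedge\bigwedge_{\tau\notin C}\neg L_i\chi_\tau .$$
In the last formula, $C$ is an $i$-view of order $d+1$ and $\tau$ ranges over the $i$-profiles of order $d$. Let $\chi_*$ be *true*. For a profile or state, take the conjunction over its components.

The descriptions of the objects of any one kind and order (or shape) are formally exclusive and exhaustive. By S5, for an $i$-view $C$ of positive order,
$$\vdash\chi_C\leftrightarrow K_i\chi_C\qquad\text{and}\qquad\vdash\chi_C\to K_i\bigvee_{\tau\in C}\chi_\tau.\tag{1}$$

We first prove the following, for objects $\xi,\xi'$ of the same kind and order or shape:
$$\text{if }\chi_\xi\wedge{\bigcirc}\chi_{\xi'}\text{ is consistent, then }\xi\rightsquigarrow\xi'.\tag{2}$$
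For colours this follows from Lemma 1. For profiles and states it follows componentwise. So assume (2) for $i$-profiles of order $d$. Let $C,C'$ be $i$-views of order $d+1$ with $\chi_C\wedge{\bigcirc}\chi_{C'}$ consistent, and let $\tau'\in C'$.

In the synchronous setting, suppose that no $\tau\in C$ satisfies $\tau\rightsquigarrow\tau'$. Then $\vdash\chi_\tau\to{\bigcirc}\neg\chi_{\tau'}$ for all $\tau\in C$. By (1), $\chi_C$ implies $K_i{\bigcirc}\neg\chi_{\tau'}$, and by PRS it implies ${\bigcirc}K_i\neg\chi_{\tau'}$. This contradicts ${\bigcirc}\chi_{C'}$.

In the asynchronous setting, we may assume $C\neq C'$. Apply PR with $\alpha=\chi_C$, $\beta=\chi_{C'}$ and $\theta=\neg(\chi_{C'}\wedge\chi_{\tau'})$. By (1) and S5, the formula
$$\alpha\wedge(K_i\alpha\;U\,(K_i\beta\;U\,\neg\theta))$$
is consistent. Apply Lemma 1 to it with the following theorems:

- $K_i\alpha\to\alpha$ and $K_i\beta\to\beta$;
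- $\alpha\to\bigvee_{\tau\in C}\chi_\tau$ and $\beta\to\bigvee_{\tau\in C'}\chi_\tau$;
- $\neg(\chi_\sigma\wedge{\bigcirc}\chi_{\sigma'})$ for all $i$-profiles $\sigma\not\rightsquigarrow\sigma'$ of order $d$.

We obtain a path with a segment satisfying $\alpha$, followed by a segment satisfying $\beta$ that ends in $\chi_{\tau'}$. The first segment is nonempty, because $\alpha$ holds initially and excludes $\beta$. The profiles from its last position to the end of the second segment form the required sequence. This proves (2).

Now let $\mathcal Q$ be the set of states $s$ with $\chi_s$ consistent. We show that $\mathcal Q$ is closed. Let $s\in\mathcal Q$ have colour $c$, and let $C$ be its $i$-view, if this has positive order.

For coherence, let $K_i\psi\in cl$. The formula $\chi_c$ implies $K_i\psi$ or $\neg K_i\psi$, according to whether $c$ affirms it. If the colour of every profile in $C$ affirms $\psi$, then $\chi_C$ implies $K_i\psi$ by (1). If not, then $\chi_C$ implies $\neg K_i\forall\psi$, and hence $\neg K_i\psi$ by K2 and K3. This gives the first coherence condition, and K2 gives the second.

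For (Mem), if $\tau\in C$, then $\chi_C$ implies $L_i(\chi_C\wedge\chi_\tau)$. So $\tau[C]\in\mathcal Q$.

For (Tree), let $t,t'$ range over the states with the shape of $s$. The formula $\bigvee_{t\in\mathcal Q}\chi_t$ is a theorem. By (2), so is $\neg(\chi_t\wedge{\bigcirc}\chi_{t'})$ whenever $t\not\rightsquigarrow t'$. Apply Lemma 1 to $\chi_s$ and these theorems, and label each node with the state whose description holds there. The colouring is the one induced by formal truth, so it is exact.

Finally, $\varphi\wedge\chi_s$ is consistent for some $s$ of shape $(k,\dots,k)$. This state satisfies (b). ∎

**Corollary 1.** *For any number of agents, AX + PRS is sound and complete for synchronous systems, and AX + PR is sound and complete for asynchronous systems.*

## 4 An Algorithm for Satisfiability

Section 4.1 collects the facts we need about automata and games. Section 4.2 applies them to arbitrary systems, and Section 4.3 to finite environments. Put $\exp_0(x)=x$ and $\exp_{d+1}(x)=2^{\exp_d(x)}$. We write $E_d$ for any quantity bounded by $\exp_d$ of a polynomial in $|\varphi|$, and we regard $k$ as fixed.

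### 4.1 Automata and Games

A sequence of priorities is *accepting* if the largest priority occurring infinitely often is even. See [7] for background.

**Proposition 2** [15, 7]. *A nondeterministic Büchi automaton with $r$ states, and also its complement, is equivalent to a deterministic parity automaton with $2^{O(r\log r)}$ states and $O(r)$ priorities. A parity game with $N$ positions and $r$ priorities can be solved, with positional strategies, in time $N^{O(r)}$.*

An *alternating parity automaton on graphs* reads a pointed graph whose vertices are labelled by sets of propositions. Its transitions are positive Boolean combinations of literals and of instructions to continue, in a given state, at some successor or at all successors.

**Proposition 3** [5, 20, 23]. *Nonemptiness of such an automaton is decidable in time exponential in a polynomial of its size. If it accepts some graph, a finite accepted graph can be constructed in the same time.*

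For tuples of ordinals indexed by the odd priorities, let $\ge_e$ compare lexicographically the entries with index at least $e$, highest index first.

**Proposition 4** [20, 7]. *Suppose the nodes of a forest have priorities from a finite set, and all paths are accepting. Then each node $x$ can be given such a tuple $\mathrm{sig}(x)$ so that, if $x$ has priority $e$ and $y$ is a child of $x$, then $\mathrm{sig}(x)\ge_e\mathrm{sig}(y)$, strictly if $e$ is odd. Conversely, any sequence of priorities and tuples satisfying these inequalities is accepting.*

### 4.2 Satisfiability

Let $G$ be a graph whose vertices have colours and priorities. Call a vertex *realizable* if it labels the root of a tree labelled by vertices of $G$, in which edges map to edges, the colouring is exact, and all paths are accepting.

Consider the following game. In each round, Spoiler names a hue in the colour of the current vertex. Builder then moves to a successor and suggests a hue in its colour; she loses if she cannot move. She wins an infinite play if the sequence of vertices is accepting and:

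(i) the hue of every suffix belongs to the first colour of that suffix; and

(ii) whenever Spoiler follows the suggestions in all rounds after round $l$, the hue he named in round $l$ is the hue of the suffix starting there.

**Lemma 3.** *A vertex is realizable iff Builder wins from it. If there are $E_{d+1}$ priorities, the winning condition is recognized by a deterministic parity automaton with $E_{d+2}$ states and $E_{d+1}$ priorities. If moreover $G$ has $E_{d+2}$ vertices, realizability is decidable in time $E_{d+2}$, and the realizing tree can be taken to be the unfolding of a graph of size $E_{d+2}$.*

**Proof:** Given a tree, Builder follows a path with the hue that Spoiler names, always suggesting the hue of the remaining suffix. She picks a new path only when Spoiler rejects her suggestion. This wins.

Conversely, a winning strategy defines a tree whose nodes are the finite sequences of Spoiler's choices. By (i), the hue of every path lies in the colour of its first node. By (ii), every hue in that colour is attained.

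A Büchi automaton with $2^{O(|\varphi|)}$ states can guess and verify the hues of all suffixes [22], and so detect a violation of (i) or (ii). A Büchi automaton of size linear in the number of priorities can detect that a sequence is not accepting. The remaining claims follow from Proposition 2. ∎

**Theorem 2.** *In both settings, satisfiability of formulas of alternation depth at most $k$ is in $(k+2)$-EXPTIME.*

**Proof:** There are $E_2$ colours, and by induction $E_{d+2}$ views and profiles of order $d$. So there are $E_{k+2}$ states, and coherence and $\rightsquigarrow$ can be computed in time $E_{k+2}$.

Start with all coherent states, and repeatedly delete a state that violates (Mem) or (Tree) with respect to the current set. Condition (Tree) is tested by Lemma 3, with all priorities $0$. No member of a closed set is ever deleted, so the process ends with the greatest closed set. Now apply Theorem 1. ∎

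### 4.3 Satisfiability in Finite Environments

This subsection concerns synchronous systems. The proof of Theorem 1 uses a separate tree for each finite chain. In a finite environment these chains must share vertices, and the infinite paths that arise must respect the colours. We therefore refine a view so that it specifies a predecessor for each of its members.

We define *refined views*, *good* sequences of them, and *viable* ones, by recursion on the order. The only refined view of order $0$ is $*$. It is viable, and the constant sequence is good. Assume that the definitions have been given for order $d$, and that suffixes of good sequences are good.

Let $i\in\{0,1,\dots,n\}$, where $0$ is a dummy index; $j$ always ranges over the agents $1,\dots,n$. An *$i$-letter* consists of a colour $c$ and, for each $j\ne i$, a viable refined $j$-view of order $d$ that is coherent with $c$. Let $\mathcal L_{i,d}$ be the set of sequences of $i$-letters that satisfy condition (i) of Section 4.2 and in which, for each $j\neq i$, the sequence of $j$-views is good. This language is closed under suffixes.

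Take a deterministic parity automaton for $\mathcal L_{i,d}$ with all states reachable. Let $P_{i,d}$ be the following graph. Its vertices are pairs $(a,q)$ of a letter and a state, with the colour of $a$ and the priority of $q$. There is an edge from $(a,q)$ to $(a',q')$ when $q'$ is the $a$-successor of $q$. By reachability and closure under suffixes,
$$\text{the letters along an accepting path of }P_{i,d}\text{ form a word of }\mathcal L_{i,d}.\tag{3}$$

For an agent $i$, a *refined $i$-view of order $d+1$* is a pair $(Q,f)$, where $Q$ is a set of vertices of $P_{i,d}$ and $f$ maps $Q$ to vertices of $P_{i,d}$. Recursively forgetting the automaton states and the maps $f$ gives an ordinary view, to which coherence refers.

A *thread* of a sequence $(Q_0,f_0)(Q_1,f_1)\ldots$ is a sequence $u_0u_1\ldots$ with $u_l\in Q_l$ and $u_l=f_{l+1}(u_{l+1})$ for all $l$. The sequence is *good* if:

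- for all $l$ and all $u\in Q_{l+1}$, the vertex $f_{l+1}(u)$ lies in $Q_l$ and has an edge to $u$; and
- every thread is accepting.

A suffix of a good sequence is good, since its threads extend backwards.

Let $J$ be a graph in which every vertex $w$ has a successor and is labelled by a refined $i$-view $(Q_w,f_w)$ of order $d+1$. Let $J\otimes P_{i,d}$ have as vertices the pairs $(w,u)$ with $u\in Q_w$. Its edges are componentwise, and $(w,u)$ has the colour and priority of $u$. We call $J$ an *information graph* if:

- **(Good)** the labels along every infinite path of $J$ form a good sequence; and
- **(Real)** every vertex $(w,u)$ of $J\otimes P_{i,d}$ is realizable, and its colour is coherent with the label of $w$.

A refined view is *viable* if it occurs in some information graph. This completes the recursion.

**Lemma 4.** *The graph $P_{i,d}$ has $E_{d+2}$ vertices and $E_{d+1}$ priorities, and can be computed in time $E_{d+2}$. For each agent $i$, one can compute in time $E_{d+3}$ a finite information graph $J_{i,d+1}$ containing all viable refined $i$-views of order $d+1$.*

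**Proof:** We use induction on $d$. There are $E_{d+2}$ letters. The complement of $\mathcal L_{i,d}$ has a Büchi automaton with $E_{d+1}$ states. It guesses a violation of (i), or, if $d>0$, a missing predecessor or a thread that is not accepting. Proposition 2 gives the first claim.

For the second claim, encode a refined view by $E_{d+2}$ propositions. An alternating automaton of size $E_{d+2}$ can check that the reachable part of a graph is an information graph. It visits all reachable vertices and checks the local conditions there. It follows all threads, keeping the current vertex of $P_{i,d}$ in its state. From each pair $(w,u)$ it also plays the game of Lemma 3, keeping the current vertex of $P_{i,d}$, a hue, and a state of the automaton for the winning condition.

Apply Proposition 3 once for each possible initial label, and take the disjoint union of the graphs found. ∎

**Theorem 3.** *The following are equivalent.*

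(a) *$\varphi$ is satisfiable in a synchronous system with finitely many nodes at each depth.*

(b) *$P_{0,k}$ has a realizable vertex whose colour has a hue containing $\varphi$.*

(c) *$\varphi$ holds on a path from a root of the unfolding of some finite environment.*

*In time $E_{k+2}$ one can decide these conditions and, if they hold, construct the environment.*

**Proof:** Clearly (c) implies (a).

*(a) implies (b).* Colour the system by truth. By induction on $d$, we assign to each $\sim_j$-class a viable refined $j$-view of order $d$. It will be coherent with the colours in the class, and the views along every path will form a good sequence. The case $d=0$ is trivial.

Given the assignment for order $d$, every node has an $i$-letter. Running the automaton for $\mathcal L_{i,d}$ from the roots assigns to each node $x$ a vertex $u(x)$ of $P_{i,d}$, and all paths are accepting. For $i=0$ and $d=k$, the subtree below a node where $\varphi$ is satisfied then witnesses (b).

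To pass to order $d+1$ for an agent $i$, take the tuples $\mathrm{sig}(x)$ of Proposition 4 for the priorities of the vertices $u(x)$. By synchronous perfect recall, the $\sim_i$-classes form a forest. For a class $I$, let $Q_I=\{u(x):x\in I\}$.

For $u\in Q_I$, choose a node $x_{I,u}\in I$ with $u(x_{I,u})=u$ whose tuple is lexicographically *greatest*. Such a node exists because $I$ is finite. Let $f_I(u)$ be the vertex assigned to the parent of $x_{I,u}$; at depth $0$, choose it arbitrarily.

We check that the forest of classes is an information graph. The predecessor condition is immediate. Consider a thread $u_0u_1\ldots$ along classes $I_0I_1\ldots$, and put $x_l=x_{I_l,u_l}$. The parent $x'$ of $x_{l+1}$ lies in $I_l$ and is assigned $u_l$. So, if $e$ is the priority of $u_l$,
$$\mathrm{sig}(x_l)\ \ge_e\ \mathrm{sig}(x')\ \ge_e\ \mathrm{sig}(x_{l+1}),$$
and the second inequality is strict when $e$ is odd. Hence the thread is accepting, which proves (Good).

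The subtree below $x_{I,u}$ realizes $(I,u)$, and coherence follows from the semantics of $K_i$. This proves (Real) and completes the induction.

*(b) implies (c).* A *component of type $(i,d)$* is a finite graph labelled by vertices of $P_{i,d}$, in which edges map to edges, all paths are accepting, and the unfolding from each vertex is exactly coloured. Lemma 3 gives a component of type $(0,k)$ with $\varphi$ in a hue of some vertex.

Given a component $G$ of type $(i,d)$ with $d\ge1$, and an agent $j\ne i$, we construct a component $G_j$ of type $(j,d-1)$ that supplies the witnesses for $j$.

First form a graph $J$ from the disjoint union of $J_{j,d}$ and $G$, the latter labelled by its refined $j$-views. For each vertex $g$ of $G$, pick a vertex $w_g$ of $J_{j,d}$ with the same label, and add edges from $g$ to all successors of $w_g$.

Then $J$ is an information graph. A path that stays in $G$ is good by (3). Any other path satisfies the predecessor condition on each edge and has a tail in $J_{j,d}$, so it is good too. Condition (Real) at $g$ is inherited from $w_g$.

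The *spine* of $G_j$ has the vertices of $J\otimes P_{j,d-1}$. It has an edge from $(w,f_{w'}(u'))$ to $(w',u')$ for each edge $w\to w'$ of $J$ and each $u'\in Q_{w'}$. For each spine vertex, add a separate finite graph realizing it, given by Lemma 3. Add edges from the spine vertex to the successors of that graph's initial vertex.

A path of $G_j$ either stays on the spine, where it is a thread, or ends in one of the added graphs. In both cases it is accepting, so by (3) its hue lies in its first colour. The added graphs attain every hue of every colour. Thus $G_j$ is a component.

Start from the component of type $(0,k)$, and repeat this construction for all $j$ until the order reaches $0$. The environment is the disjoint union of the components, with every vertex initial and truth assignments read off the colours.

In $G$, agent $j$ observes the current vertex. In $G_j$, it observes the first entry of the current pair. Both are vertices of $J$, and we keep the various graphs $J$ disjoint. In a component of type $(i,0)$, the agents other than $i$ observe the name of the component.

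Label each node with its colour and the ordinary views of its letter. In $G_j$, add the view of the observed vertex of $J$. These are coherent states, and (View) holds.

For (Wit), a local state of $j$ in $G$ or $G_j$ is a finite path $w_0\dots w_r$ of $J$. Given $u\in Q_{w_r}$, apply the maps $f$ backwards. This gives a history along the spine that has the same local state and ends in $(w_r,u)$. Lemma 2 now yields (c).

The time bound follows from Lemmas 3 and 4, since the construction is nested only $k$ times. ∎

## 5 A Lower Bound

Fix $k\ge1$ and a parameter $m\geq 1$. Put $N_1=2^m$ and $N_{\ell+1}=N_\ell\,2^{N_\ell}$. Let $a_{k+1},a_k,\dots,a_2$ be the agents $1,2,1,2,\ldots$. We first construct formulas that delay a signal by $N_\ell$ steps, and then use them to simulate a machine. The formulas are analysed in asynchronous systems, and their intended models are finite environments. A single reduction thus covers all three problems.

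### 5.1 Long Delays

For a set $X$ of propositional formulas, put
$$\mathit{Tick}=\forall\Box(\mathit{tick}\leftrightarrow{\bigcirc}\neg\mathit{tick}),\qquad
\mathit{Known}_a(X)=\forall\Box\bigwedge_{\xi\in X\cup\{\mathit{tick}\}}(K_a\xi\vee K_a\neg\xi).$$

**Lemma 5.** *If $x\sim_a y$, then their roots are $\sim_a$-related. If both roots satisfy $\mathit{Tick}$ and the root of $x$ satisfies $\mathit{Known}_a(X)$, then the two histories have the same length and agree on $X$ at all times.*

**Proof:** Both histories pass through the same local states in the same order. Each of these local states determines the values of $\mathit{tick}$ and $X$. Since $\mathit{tick}$ alternates, the local state changes at every step of both histories. ∎

Call a tree *$\ell$-delayed* if, on every path from its root, the propositions $(z'_\ell,v'_\ell)$ are false before time $N_\ell$, and at each time $t\ge N_\ell$ have the values that $(z_\ell,v_\ell)$ had at time $t-N_\ell$. We define formulas $D_\ell$ that enforce this.

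The formula $D_1$ uses propositions $b_1,\dots,b_m$ and $\mathit{sel}$. It says that the $b_j$ count time modulo $2^m$ from $0$, and that $z'_1,v'_1$ are false during the first cycle. It includes $\forall\Box(\exists{\bigcirc}\mathit{sel}\wedge\exists{\bigcirc}\neg\mathit{sel})$. With
$$\mathit{last}={\bigcirc}(\mathit{sel}\wedge{\bigcirc}\Box\neg\mathit{sel}),\qquad
\mathit{same}=\bigwedge_j\big(b_j\leftrightarrow\Diamond(\mathit{last}\wedge b_j)\big),$$
its final conjunct is
$$\forall\Box\Big[\mathit{same}\wedge{\bigcirc}(\neg\mathit{same}\;U\,\mathit{last})\to\big(z_1\leftrightarrow\Diamond(\mathit{last}\wedge z_1')\big)\wedge\big(v_1\leftrightarrow\Diamond(\mathit{last}\wedge v_1')\big)\Big].$$
On any path, $\mathit{last}$ holds at most once, and the antecedent holds exactly $N_1$ steps earlier. By limit closure, every node is the $\mathit{last}$ node of some path. So, given the conjuncts on the $b_j$ and $\mathit{sel}$, the remaining conjuncts say precisely that the tree is $1$-delayed.

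For the inductive step, use fresh propositions $s,g,o,y_\ell$. Let $\Lambda_\ell$ express the following conditions on a path from a root.

1. The proposition $s$ holds at most once. Call that time $t_0$.
2. The proposition $o$ is false initially, and afterwards holds iff $g\wedge v'_\ell$ held one step earlier.
3. At all times, $z_\ell\leftrightarrow(s\vee z'_\ell)$, $\ g\leftrightarrow(z_\ell\vee o)$, and $v_\ell\leftrightarrow(v'_\ell\oplus g)$.
4. Let $t_1$ be the first time at which $z_\ell\wedge o$ holds. The proposition $y_\ell$ may hold at time $t$ only in the following two cases:
   - $t=t_1$, and $(z'_{\ell+1},v'_{\ell+1})$ have the values that $(z_{\ell+1},v_{\ell+1})$ had at $t_0$;
   - $t_0=0$, $t<t_1$, and $z'_{\ell+1},v'_{\ell+1}$ are false.

A deterministic safety automaton of constant size checks these conditions. Recording its state in further propositions makes $\Lambda_\ell$ a linear-time formula of constant size.

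In an $\ell$-delayed tree, $z_\ell$ divides the time from $t_0$ on into blocks of length $N_\ell$. In the successive blocks, $v'_\ell$ spells $0,1,2,\ldots$ in binary, least significant bit first, with $g$ as the carry. The formula $z_\ell\wedge o$ signals overflow, so $t_1=t_0+N_{\ell+1}$. If $s$ never holds, neither does $y_\ell$. Hence $y_\ell$ certifies that $(z'_{\ell+1},v'_{\ell+1})$ currently have their correct delayed values.

Write $a=a_{\ell+1}$ and $X_{\ell+1}=\{z_{\ell+1},v_{\ell+1},z'_{\ell+1},v'_{\ell+1}\}$. Define
$$D_{\ell+1}=\mathit{Tick}\wedge\mathit{Known}_a(X_{\ell+1})\wedge\forall\Box L_ay_\ell\wedge K_a\big(\forall\Box\neg y_\ell\vee(\mathit{Tick}\wedge D_\ell\wedge\forall\Lambda_\ell)\big).$$
The formula $D_\ell$ has size polynomial in $m$ and $\ell$, and alternation depth $\ell-1$.

**Lemma 6.** *A tree whose root satisfies $D_\ell$ is $\ell$-delayed.*

**Proof:** We have seen this for $\ell=1$. Let $x$ be a node whose root satisfies $D_{\ell+1}$. Some $x'\sim_a x$ satisfies $y_\ell$. Its root is related to that of $x$, and therefore satisfies $\mathit{Tick}\wedge D_\ell\wedge\forall\Lambda_\ell$. By induction its tree is $\ell$-delayed, so the delayed values are correct at $x'$. By Lemma 5, they are correct at $x$. ∎

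### 5.2 Simulating a Machine

Consider a game on a ring of $2^{N_k}$ cells over an alphabet $\Sigma$. Initially, cell $0$ holds a start symbol and the others are blank. In each round Adam picks a bit, Eve picks a bit, and all cells are updated by a rule $\delta:\Sigma^3\times\{0,1\}^2\to\Sigma$ applied to their neighbourhoods. Eve wins if a symbol $\bot$ never appears.

Deciding the winner, given $\Sigma$, $\delta$ and $m$ in unary, is $(k+2)$-EXPTIME-hard. Indeed, $2^{N_k}\ge\exp_{k+1}(m)$, and alternating space $\exp_{k+1}$ of a polynomial equals $(k+2)$-EXPTIME [2]. To simulate a halting alternating machine, put its input in the finite control. Let the two bits resolve universal and existential choices, and let $\bot$ represent rejection.

We define a formula $\Phi$ describing a tree that follows one cell. It includes $\mathit{Tick}$ and $D_k$. It says that $z_k$ holds at time $0$ and afterwards agrees with $z'_k$, so time is divided into blocks of length $N_k$. In each block, $v_k$ spells an *address*, and $v'_k$ spells the previous address.

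Each block also has a *kind* (main, left, right, answer or idle), symbols $\lambda,\sigma,\rho\in\Sigma$, and a *move* in $\{0,1\}^2$. These are encoded by propositions that are constant in the block. Using a superscript minus for the previous block, $\Phi$ requires the following throughout the tree.

1. The first block is main. Its $\sigma$ is the start symbol if its address is $0$, and blank otherwise.
2. Every later main block follows a main block, has the same address, and has $\sigma=\delta(\lambda^-,\sigma^-,\rho^-,\mathit{move})$. No main block has $\sigma=\bot$.
3. A left, right or answer block follows a main block. Its address is the previous address plus $-1$, $+1$ or $0$, respectively, modulo $2^{N_k}$. Its $\sigma$ is $\lambda^-$, $\rho^-$ or $\sigma^-$, respectively.
4. The last node of a main block has children that begin a left block and a right block. For each of Adam's bits, it also has a child that begins a main block whose move contains that bit for Adam.
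5. The last node of a left or right block satisfies $L_1\mathit{answer}$.
6. $\mathit{Known}_1(X)$ holds. Here $X$ contains $\mathit{main}$, the bits of the move, and the conjunctions of $\neg\mathit{main}$ with $v_k$ and with each bit of $\sigma$.

Address arithmetic needs only a carry bit, and the last node of a block is defined by ${\bigcirc}z_k$. So $\Phi$ has polynomial size. Since $a_k=2$ when $k\ge2$, we have $\mathrm{ad}(K_1\Phi)=k$.

**Lemma 7.** *If $K_1\Phi$ is satisfiable in an asynchronous system, then Eve wins. If Eve wins, then $K_1\Phi$ is satisfiable in a finite environment.*

**Proof:** By Theorem 1, we may assume that $K_1\Phi$ holds at a root $x_0$. Consider the trees whose roots are $\sim_1$-related to $x_0$. Their roots satisfy $\Phi$, so they are $k$-delayed.

For a sequence $\mu$ of moves, a *$\mu$-cell* is a main block in one of these trees such that the moves after the first block, up to and including this one, spell $\mu$.

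Take a $\mu$-cell with address $\alpha$ and left symbol $\lambda$. By (4) it is followed by a left block. By (5), the end of that block is $\sim_1$-related to a node in an answer block. By (6) and Lemma 5, this answer block has address $\alpha-1$ and $\sigma=\lambda$, and it follows a $\mu$-cell. By (3), that $\mu$-cell also has address $\alpha-1$ and $\sigma=\lambda$. The same argument applies on the right.

Induction on the length of $\mu$, using (1) and (2), now shows that the $\sigma$ of every $\mu$-cell is the true content of its address after the moves $\mu$. Moreover, if one $\mu$-cell exists, then there is one for every address, so the configuration contains no $\bot$. By (4), Eve can always answer so that a $\mu$-cell exists. She therefore wins.

Conversely, fix a winning strategy for Eve that depends only on the configuration and Adam's bit. We build a finite environment with disjoint layers $k,\dots,1$. In all layers, $\mathit{tick}$ alternates starting from true, the $b_j$ count, and $\mathit{sel}$ is chosen freely at each step. Layer $\ell$ stores the last $N_\ell$ values of $(z_\ell,v_\ell)$ and sets $(z'_\ell,v'_\ell)$ accordingly, so its trees are $\ell$-delayed.

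Layer $k$ initially chooses an address, and it stores the current configuration. In main blocks, $\lambda,\sigma,\rho$ are the true contents around that address. Each main block is followed by a left, a right and an answer block, and by the two main blocks that Eve's strategy prescribes. After a block that is not main, the layer idles forever. Moves in the first block and in blocks that are not main have a fixed default value.

Layer $\ell<k$ chooses freely the values of $X_{\ell+1}$ at each step, and also the time of $s$. It obeys $\Lambda_\ell$ and makes $y_\ell$ true whenever this is allowed. In the other layers $y_\ell$ is false.

In layer $k$, agent $1$ observes the number $k+1$, $\mathit{tick}$ and $X$. For $1\le\ell<k$, in layers $\ell$ and $\ell+1$, agent $a_{\ell+1}$ observes the number $\ell+1$, $\mathit{tick}$ and $X_{\ell+1}$. These prescriptions do not conflict, because the agents alternate. All other observations consist of $0$ and $\mathit{tick}$.

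By induction, the roots of layer $\ell$ satisfy $D_\ell$. The only point to check is $L_{a_{\ell+1}}y_\ell$ at a node of layer $\ell+1$ at time $t$. A witness is the history of layer $\ell$ that has the same values of $X_{\ell+1}$ and has $t_0=\max(0,t-N_{\ell+1})$.

Condition (5) is witnessed by the answer block of the neighbouring address after the same moves. The other conditions hold by construction, so the roots of layer $k$ satisfy $\Phi$. Agent $1$ relates these roots only to each other, so they satisfy $K_1\Phi$. ∎

Together with Theorems 2 and 3, this gives the exact complexity.

**Theorem 4.** *Let $k\ge1$, and suppose there are at least two agents, or at least one if $k=1$. For formulas of alternation depth at most $k$, each of the following problems is $(k+2)$-EXPTIME-complete:*

- *satisfiability in asynchronous systems;*
- *satisfiability in synchronous systems;*
- *satisfiability in finite environments.*

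## 6 Discussion

Theorem 3 can be read as a synthesis result for any number of agents. This does not conflict with the undecidability of distributed synthesis [16], or with the result of [3]. In those problems the agents' observations are prescribed. Here the observations are part of the solution, subject only to what the formula says about them.

For one agent, synthesis of a protocol in a given environment takes doubly exponential time [13], whereas our problems are 3EXPTIME-complete. The reduction shows where the extra exponential comes from. When the environment must also be constructed, the agent can be forced to consider doubly exponentially many situations possible at once.

Corollary 1 uses Reynolds's system only through Proposition 1, so any complete axiomatization of CTL\* can replace it. The result cannot be extended to common knowledge. For two agents with perfect recall, validity with common knowledge is $\Pi^1_1$-hard already in linear time [10]. This carries over to our systems, since each run can be made a separate tree.

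## 7 Conclusion

Limit closure and perfect recall need no joint axiom: the axioms for each, taken together, are complete. The resulting logic is decidable, with $k+2$ exponentials at alternation depth $k$.

Three questions remain. By Example 1, finite environments validate more formulas than arbitrary systems do, and we have no axiomatization of their logic. Our treatment of finite environments uses synchrony to keep information sets finite, so it does not cover asynchronous perfect recall. Finally, we have not considered distributed knowledge, which is needed for the application to strategic logics in [8].

## References

1. L. Bozzelli, B. Maubert and A. Murano. On the complexity of model checking knowledge and time. *ACM Trans. Comput. Logic* 25, 2024.
2. A. Chandra, D. Kozen and L. Stockmeyer. Alternation. *J. ACM* 28, 1981.
3. C. Dima. Revisiting satisfiability and model-checking for CTLK with synchrony and perfect recall. *CLIMA IX*, 2008.
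4. E. A. Emerson and J. Y. Halpern. "Sometimes" and "not never" revisited. *J. ACM* 33, 1986.
5. E. A. Emerson and C. S. Jutla. The complexity of tree automata and logics of programs. *SIAM J. Comput.* 29, 1999.
6. R. Fagin, J. Y. Halpern, Y. Moses and M. Y. Vardi. *Reasoning about Knowledge*. MIT Press, 1995.
7. E. Grädel, W. Thomas and T. Wilke, editors. *Automata, Logics, and Infinite Games*. LNCS 2500, 2002.
8. D. P. Guelev. Reducing validity in epistemic ATL to validity in epistemic CTL. *Strategic Reasoning*, 2013. arXiv:1303.0794.
9. J. Y. Halpern, R. van der Meyden and M. Y. Vardi. Complete axiomatizations for reasoning about knowledge and time. *SIAM J. Comput.* 33, 2004.
10. J. Y. Halpern and M. Y. Vardi. The complexity of reasoning about knowledge and time. *STOC*, 1986. Lower bounds in *J. Comput. Syst. Sci.* 38, 1989.
11. I. Hodkinson, F. Wolter and M. Zakharyaschev. Decidable and undecidable fragments of first-order branching temporal logics. *LICS*, 2002.
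12. R. van der Meyden. Common knowledge and update in finite environments. *Inf. Comput.* 140, 1998.
13. R. van der Meyden and M. Y. Vardi. Synthesis from knowledge-based specifications. *CONCUR*, 1998. Full version on arXiv, 2013.
14. R. van der Meyden and K. Wong. Complete axiomatizations for reasoning about knowledge and branching time. *Studia Logica* 75, 2003.
15. N. Piterman. From nondeterministic Büchi and Streett automata to deterministic parity automata. *Log. Methods Comput. Sci.* 3, 2007.
16. A. Pnueli and R. Rosner. Distributed reactive systems are hard to synthesize. *FOCS*, 1990.
17. M. Reynolds. An axiomatization of full computation tree logic. *J. Symbolic Logic* 66, 2001.
18. C. Stirling. Modal and temporal logics. *Handbook of Logic in Computer Science*, vol. 2, 1992.
19. L. Stockmeyer. *The Complexity of Decision Problems in Automata Theory and Logic*. PhD thesis, MIT, 1974.
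20. R. S. Streett and E. A. Emerson. An automata theoretic decision procedure for the propositional mu-calculus. *Inf. Comput.* 81, 1989.
21. M. Y. Vardi and L. Stockmeyer. Improved upper and lower bounds for modal logics of programs. *STOC*, 1985.
22. M. Y. Vardi and P. Wolper. Reasoning about infinite computations. *Inf. Comput.* 115, 1994.
23. T. Wilke. Alternating tree automata, parity games, and modal μ-calculus. *Bull. Belg. Math. Soc.* 8, 2001.
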